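\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}

\begin{document}

\title[Convexity for trails]{Convexity Properties of Trails and the Canonical $S$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}. Joseph showed that a canonical $S$-set is the set of extremal points of a convex set $K(\mathbf c)$. He proposed that, for a finite Weyl group, the Berenstein--Zelevinsky trails are the integer points of a convex set whose extremal points are given by $S$-graphs. This is shown to hold in the classical types and in type $G_2$, and to fail in types $F_4,E_6,E_7,E_8$, where a giant $S$-set need not even exist. A substitute is proved for every Kac--Moody algebra, symmetrizable or not: the trails form a union of sets of integer points of translates of the $K(\mathbf c)$. It yields linear inequalities defining the Kashiwara crystal $B(\infty)$, with no further hypothesis.

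\section{Introduction}\label{1}

The base field is $\mathbb Q$, and $[a,b]$ denotes $\{a,a+1,\ldots,b\}$.

\subsection{$S$-graphs}\label{1.1}

Joseph \cite{J1} introduced $S$-graphs in order to construct dual Kashiwara functions on the crystal $B(\infty)$. In \cite[Thm. 1.4]{J2} he proved that the set $Z(\mathbf c)$ of functions carried by a canonical $S$-graph is the set of extremal points of an explicit convex set $K(\mathbf c)$.

That theorem concerns one simple root and one graph. It was intended \cite[1.1]{J2} as a step towards a global statement: the functions which Berenstein and Zelevinsky \cite[Thm. 3.9]{BZ} attach to trails should be the integer points of a convex set, with the $S$-graphs supplying its extremal points. In \cite{J3} trails are related to the sets $K(\mathbf c)$ under the conjectural absence of ``false trails'', and the global statement is left open \cite[1.7]{J3}.

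Here we relate trails to the sets $K(\mathbf c)$ unconditionally (Theorem \ref{1.4}) and decide the global statement for each simple Lie algebra (Theorem \ref{1.5}).

\subsection{The Convex Sets}\label{1.2}

Take $\mathbf c=(c_1,\ldots,c_n)\in\mathbb N^n$ and a linear order $\prec$ on $[1,n]$ such that $k\prec l$ implies $c_k\leq c_l$. Let $k_-$ (resp. $k_+$) be the nearest index to the left (resp. right) of $k$ which is $\prec k$. If there is none, take $0$ (resp. $n+1$), and set $c_0=c_{n+1}=c'_0=c'_{n+1}=0$. By \cite[1.4, 1.5]{J2}, $K(\mathbf c)$ is the set of $\mathbf c'\in\mathbb Q^n$ satisfying
$$c'_{k_-}\leq c'_k\leq c'_{k_+}+c_k-c_{k_+},\quad\forall k\in[1,n].\eqno{(1)}$$
By binary fusion \cite[(12), (17)]{J2}, $Z(\mathbf c)$ consists of the points of $K(\mathbf c)$ at which, for every $k$, one of these two inequalities is an equality.

\subsection{Functions}\label{1.3}

Let $\mathfrak g$ be a Kac--Moody algebra with Cartan matrix $a_{rs}=\alpha_r^\vee(\alpha_s)$, $r,s\in I$, Chevalley generators $e_s,f_s$ and Weyl group $W$. Fix $t\in I$ and a word $J=(i_1,i_2,\ldots)$ in $I$ containing $t$. Let $m_j$ be the co-ordinate function of position $j$ and set
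$$r_j=m_j+\sum_{l>j}a_{i_li_j}m_l.$$
If $j'$ is the next position after $j$ with the same letter, call $\eta_j:=r_j-r_{j'}$ the \textit{face} starting at $j$ and ending at $j'$. The faces are linearly independent. Set $z_t^1=m_j+\sum_{1\leq l<j}a_{i_lt}m_l$, where $j$ is the first position of $t$ in $J$.

When a letter $s$ is fixed, we list its positions as $j_1<j_2<\cdots$ and write $m^k,r^k,\eta^k$ for $m_{j_k},r_{j_k},\eta_{j_k}$. A \textit{driving function of type $s$} is an integer linear form $z$ whose part in the $m^k$ is $-\sum_{k=1}^nc_km^k$, where $\mathbf c\in\mathbb N^n$ and $j_{n+1}$ exists. For such $z$ set
$$K_s(z)=\Big\{z+\sum c'_k\eta^k:\mathbf c'\in K(\mathbf c)\cap\mathbb Z^n\Big\},\qquad Z_s(z)=\Big\{z+\sum c'_k\eta^k:\mathbf c'\in Z(\mathbf c)\Big\}.$$
The $Z_s(z)$ are the canonical $S$-sets of type $s$. Following \cite[1.5, 2.4]{J3}, a \textit{giant $S$-set} is a subset $Z$ of $z_t^1+\sum_{j\geq1}\mathbb N\eta_j$ which contains $z_t^1$ and has the following property. For every $s\in I$ the set $Z$, with $z_t^1$ removed if $s=t$, is a disjoint union of canonical $S$-sets of type $s$.

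Suppose that $J$ is reduced and set $w_N=s_{i_N}\cdots s_{i_1}$. Let $v_0$ be the lowest weight vector of the fundamental module $V(-\varpi_t)$. A \textit{trail} of length $N$ is a sequence $\nu\in\mathbb N^N$ such that $e_{i_N}^{\nu_N}\cdots e_{i_1}^{\nu_1}e_tv_0$ is non-zero of weight $-w_N\varpi_t$. Its weights and its function are
$$\gamma_1=-s_t\varpi_t,\qquad\gamma_{j+1}=\gamma_j+\nu_j\alpha_{i_j},\qquad z^\nu=\sum_{j=1}^N\big(\alpha_{i_j}^\vee(\gamma_j)+\nu_j\big)m_j.\eqno{(2)}$$
The map $\nu\mapsto z^\nu$ is an affine automorphism of $\mathbb Z^N$, so we identify a trail with its function. Let $\mathscr K_N$ be the set of trails of length $N$. By its extremal points we mean those of its convex hull.

\subsection{Decomposition}\label{1.4}

Our first result holds for every Kac--Moody algebra.

\begin{thm}
Let $J$ be reduced, let $s,t$ occur among $i_1,\ldots,i_N$, and assume $\alpha_s^\vee(w_N\varpi_t)\leq0$. Then $\mathscr K_N$, with $z_t^1$ removed if $s=t$, is a union of sets $K_s(z)$. An extremal point of $\mathscr K_N$ in this union lies in exactly one of these sets, and belongs to the corresponding $S$-set $Z_s(z)$.
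\end{thm}

The assumption holds for $s=i_N$, and for all $s$ when $w_N$ is the longest element $w_0$ of a finite Weyl group. Proposition \ref{3.5} is a sharper form which keeps track of multiplicities and allows non-reduced words. In Theorem \ref{4.2} we deduce from it the dual Kashiwara parameters and inequalities for $B(\infty)$.

\subsection{Convexity}\label{1.5}

Now let $\mathfrak g$ be simple of finite dimension, let $J$ be a reduced word for $w_0$, and let $\mathscr K$ be the set of trails of full length.

\begin{thm}
(i) In types $A,B,C,D,G_2$, for all $J$ and $t$, the set $\mathscr K$ is the set of integer points of its convex hull, and its extremal points form a giant $S$-set.

(ii) In each of the types $F_4,E_6,E_7,E_8$ there are $J$ and $t$ for which no giant $S$-set exists, even if the unions in its definition are not required to be disjoint.
\end{thm}

Thus the proposal of \cite[1.1]{J2} holds exactly in the types listed in (i). We do not decide whether its first half alone, on integer points, holds in the four remaining types. Section \ref{7} shows that this half can fail when $W$ is infinite.

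\subsection{}\label{1.6}

Type $A$ is described by the wiring diagrams of \cite{GP}, and giant $S$-sets for minuscule $\varpi_t$ are announced in \cite[1.7]{J3}. Kanakubo, Koshevoy and Nakashima \cite{KKN} gave an algorithm listing the trails in the types of Theorem \ref{1.5}(i). Like them we use that, in the classical types, weights of fundamental modules pair with coroots to at most $2$. Nakashima and Zelevinsky \cite{NZ} obtained inequalities for $B(\infty)$ for symmetrizable $\mathfrak g$, under a positivity assumption on $J$.

The polynomials $F_{\mathbf c}$ below are normalized $q$-characters of simple modules for quantum affine $\mathfrak{sl}(2)$, as described in \cite{CP}. Proposition \ref{3.5} is an analogue of the decomposition behind the algorithm of \cite{FM}. The substitution of \ref{3.1} is a limit of the geometric crystal action of \cite{BK}. The seeds of \ref{3.3} are those of \cite{BFZ}, and mutation along rows was used to compute $q$-characters in \cite{HL}.

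\section{The Integer Points of $K(\mathbf c)$}\label{2}

\subsection{}\label{2.1}

The \textit{intervals of $\mathbf c$} are the maximal intervals contained in the sets $\{k:c_k\geq h\}$, $h=1,2,\ldots$, counted with multiplicity. Set
$$F_{[a,b]}=\sum_{\pi=a}^{b+1}y_\pi y_{\pi+1}\cdots y_b,\qquad F_{\mathbf c}=\prod_HF_H,$$
where $H$ runs over the intervals of $\mathbf c$. We call $\pi\in\hat H:=[a,b+1]$ the \textit{pointer} of the corresponding term of $F_H$. The pointer $b+1$ gives the term $1$.

\begin{prop}
One has
$$F_{\mathbf c}=\sum_{\mathbf c'\in K(\mathbf c)\cap\mathbb Z^n}\ \prod_{k=1}^n\binom{c_k-c_{k_+}+c'_{k_+}-c'_{k_-}}{c'_k-c'_{k_-}}y_k^{c'_k}.$$
Thus the exponents of $F_{\mathbf c}$ are the integer points of $K(\mathbf c)$, and those with coefficient $1$ form $Z(\mathbf c)$.
\end{prop}

\begin{proof}
We use induction on $n$. A term of the product is a choice of a final segment in each interval. Let $k$ be maximal for $\prec$, so that $k_\pm=k\pm1$. Deleting $k$ from the intervals of $\mathbf c$ gives the intervals of the sequence with $c_k$ deleted, together with some empty sets. It does not change $l_\pm$ for $l\neq k$.

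Fix final segments of these smaller intervals, with total exponent $(c'_l)_{l\neq k}$. There are $c_k$ intervals containing $k$, and they include all those containing $k-1$ or $k+1$. We must add $k$ to the $c'_{k-1}$ segments containing $k-1$. We cannot add it in the $c_{k+1}-c'_{k+1}$ intervals where $k+1$ lies in the interval but not in the segment. In the others both choices are possible. This gives the $k^{th}$ factor and the $k^{th}$ pair of inequalities in $(1)$.
\end{proof}

\subsection{}\label{2.2}

Consider a finite word and a letter $s$ with positions $j_1<\cdots<j_{n+1}$. For $z=\sum d_jm_j$ write $X^z=\prod X_j^{d_j}$, and set $y_k=X^{\eta^k}$. A \textit{block of type $s$} is a Laurent polynomial $X^zF_{\mathbf c}$, where $z$ is a driving function of type $s$ with sequence $\mathbf c$. By Proposition \ref{2.1} its set of exponents is $K_s(z)$. It is the product of a monomial free of the $X_{j_k}$ and of the polynomials
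$$V_{[a,b]}:=X^{-m^a-\cdots-m^b}F_{[a,b]}$$
attached to the intervals of $\mathbf c$.

Set $R_k=X^{r^k}$, $x_k=X^{-m^k-\cdots-m^{n+1}}$, $x_{n+2}=1$ and $L_k=x_kx_{k+1}R_k$. Then $y_k=R_k/R_{k+1}$, and $L_k$ is free of the $X_{j_l}$. Define
$$p_{a,b}=x_{a+1}x_{b+1}(R_{a+1}+\cdots+R_b)\quad(0\leq a<b\leq n+1),\qquad p_{a,\infty}=x_{a+1}.$$
These are the $2\times2$ minors of the vectors $x_{a+1}(1,R_1+\cdots+R_a)$ and $(0,1)$. Hence they satisfy the Ptolemy relations of the polygon with vertices $0,1,\ldots,n+1,\infty$. Moreover
$$p_{k-1,k}=L_k,\qquad p_{a-1,b+1}=L_{b+1}V_{[a,b]}.\eqno{(3)}$$

\begin{lemma}
Any product of polynomials $V_H$ and of a monomial free of the $X_{j_k}$ is a sum of blocks of type $s$.
\end{lemma}

\begin{proof}
By $(3)$ and the Ptolemy relations we may assume that no two of the chords $(a-1,b+1)$ cross. Then any two of the intervals are nested, or are separated by at least one index. Such a family is the family of intervals of the sum $\mathbf c$ of its indicator functions.
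\end{proof}

\subsection{}\label{2.3}

Let $\delta_k(z)$ be the coefficient of $m^{k+1}$ in $z$ minus that of $m^k$. It is constant on each line $z+\mathbb Z\eta^k$. The term of $V_{[a,b]}$ with pointer $\pi$ has exponent $-\sum_{a\leq l<\pi}m^l+\sum_{\pi<l\leq b+1}m^l$ in the $m^l$. So for this term
$$\delta_k=\left\{\begin{array}{rl}1,&\text{if }k\in[a,b]\text{ and }\pi\in\{k,k+1\},\\-1,&\text{if }k=a-1,\ \pi\neq a,\text{ or if }k=b+1,\ \pi\neq b+1,\\0,&\text{otherwise.}\end{array}\right.\eqno{(4)}$$

\begin{lemma}
Let $P$ be a sum of blocks of type $s$, and suppose $\delta:=\delta_k(z)>0$. Then the part of $P$ supported on the line $z+\mathbb Z\eta^k$ is divisible by $(1+y_k)^\delta$.
\end{lemma}

\begin{proof}
Grade Laurent polynomials by $\delta_k$. Those whose component of each degree $\delta>0$ is divisible by $(1+y_k)^\delta$ form a ring. By $(4)$ this ring contains the $V_H$, and hence it contains $P$. Finally, divisibility by a polynomial in $y_k$ holds line by line.
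\end{proof}

\section{The Decomposition of the Set of Trails}\label{3}

\subsection{}\label{3.1}

Let $J$ be any word. Adjoin a position $0$ with letter $i_0=t$, so that $z_t^1=\eta_0-m_0$. For $N\geq1$, apply the notation of \ref{2.2} to the word $(i_0,\ldots,i_N)$ and the letter $s=i_N$. Thus $j_{n+1}=N$ and $L_{n+1}=1$. Set $T_k=R_k+\cdots+R_{n+1}$ and define a substitution $\phi_N$ on $X_0,\ldots,X_{N-1}$ by
$$\phi_N(X_{j_k})=X_{j_k}T_{k+1}/T_k\quad(k\leq n),\qquad\phi_N(X_j)=X_j\quad(i_j\neq s).$$
For $k\in[1,n]$ one has
$$\phi_N(x_k/x_{n+1})=x_kT_k=p_{k-1,n+1},\qquad x_{k+1}p_{k-1,n+1}=L_k+x_kp_{k,n+1}.\eqno{(5)}$$
Hence $X_0,\ldots,X_N$ are subtraction-free expressions in $x_1$ and the $\phi_N(X_j)$. So $\phi_N$ is a field embedding and $x_1$ is transcendental over its image. More precisely, $(5)$ gives
$$x_k=A_kx_1+B_k,\quad k\in[2,n+1],\eqno{(6)}$$
where $A_k,B_k$ are non-zero subtraction-free elements of this image. Define
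$$\Psi_0=X_0^{-1},\qquad\Psi_N=\phi_N(\Psi_{N-1}).$$

\begin{lemma}
A block $P$ of type $i_N$ is a polynomial in $X_N$, and $P=\phi_N(P|_{X_N=0})$.
\end{lemma}

\begin{proof}
We may assume $P=V_{[a,b]}$. If $b=n$, then $P|_{X_N=0}=x_a/x_{n+1}$ and we apply $(3),(5)$. If $b<n$, then $P$ is free of $X_N$. For $k\in[a,b+1]$ one has
$$\phi_N(R_k/R_{b+1})=\frac{T_{b+1}T_{b+2}}{R_{b+1}}\Big(\frac1{T_{k+1}}-\frac1{T_k}\Big).$$
Summing over $k$ shows that $\phi_N$ multiplies $F_{[a,b]}$ by $T_{b+1}/T_a$. It multiplies $X^{-m^a-\cdots-m^b}$ by the inverse factor.
\end{proof}

\subsection{}\label{3.2}

Suppose that $(i_1,\ldots,i_N)$ is reduced. In the copy of $SL(2)$ attached to $s$, set
$$g_s(X)=\begin{pmatrix}X&1\\0&X^{-1}\end{pmatrix},\qquad\chi_s(b)=\exp(bf_s),\qquad\bar s=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
On vectors of weight $\gamma$, $g_s(X)$ acts as $\sum_hX^{\alpha_s^\vee(\gamma)+h}e_s^{(h)}$, where $e_s^{(h)}=e_s^h/h!$. Let $v_N^*$ be the linear form on $V(-\varpi_t)$ which equals $1$ on $\bar s_{i_N}\cdots\bar s_{i_1}v_0$ and vanishes on the other weight spaces. Set $\mu(\nu)=v_N^*(e_{i_N}^{(\nu_N)}\cdots e_{i_1}^{(\nu_1)}e_tv_0)$. It is non-zero exactly when $\nu$ is a trail.

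\begin{lemma}
(i) $\Psi_N=X_0^{-1}+\sum_{\nu\in\mathscr K_N}\mu(\nu)X^{z^\nu}$.

(ii) If $\alpha_s^\vee(w_N\varpi_t)\leq0$ and we set $i_{N+1}=s$, then $\Psi_{N+1}=\Psi_N$.
\end{lemma}

\begin{proof}
Set $G_N=g_{i_N}(X_N)\cdots g_{i_0}(X_0)$. One has
$$\chi_s(b)g_s(X)=g_s\Big(\frac X{1+bX}\Big)\chi_s\Big(\frac{bX^2}{1+bX}\Big),\qquad\chi_s(b)g_r(X)=g_r(X)\chi_s(bX^{a_{rs}})\quad(r\neq s).$$
Take $s=i_N$ and move $\chi_s(X_N)$ to the right through $G_{N-1}$. By descending induction, its parameter $b$ on reaching position $j_k$ satisfies $bX_{j_k}=R_k/T_{k+1}$. Since $f_sv_0=0$, we obtain for any word
$$\chi_s(X_N)G_{N-1}v_0=\phi_N(G_{N-1})v_0.\eqno{(7)}$$

If $\alpha_s^\vee(w_N\varpi_t)\leq0$, then $-w_N\varpi_t+\alpha_s$ is not a weight, and so $v_N^*\chi_s(b)=v_N^*$. This applies to $s=i_N$. As $g_s(X)=\chi_s(X^{-1})\bar s\chi_s(X)$, it gives $v_N^*g_s(X_N)=v_{N-1}^*\chi_s(X_N)$. Then $(7)$ and induction give $v_N^*(G_Nv_0)=\Psi_N$. The same argument with the factor $g_t(X_0)$ omitted gives the value $1$. Since $g_t(X_0)v_0=X_0^{-1}v_0+e_tv_0$, (i) follows. For (ii), apply $v_N^*$ to $(7)$ with $N+1$ in place of $N$.
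\end{proof}

\subsection{}\label{3.3}

In this subsection assume that $a_{rs}\in\{0,-1\}$ for $r\neq s$. The word $(i_0,\ldots,i_N)$ is arbitrary. We attach to it a seed of geometric type \cite{FZ} with variables
$$\xi_j=\prod_{l\geq j,\ i_l=i_j}X_l^{-1},\quad j\in[0,N].$$
The variable $\xi_j$ is frozen if $j$ is the first position of its letter. Otherwise its column in the exchange matrix is the exponent vector, in the $\xi_l$, of $X^\eta$, where $\eta$ is the face ending at $j$. We write columns as monomials.

For a fixed letter $s$ one has $\xi_{j_k}=x_k$, with column
$$\frac{x_{k+1}L_{k-1}}{x_{k-1}L_k},\quad k\in[2,n+1].\eqno{(8)}$$
Here $L_k$ is the product of the $\xi_j$ such that $j$ is the first position after $j_k$ of some neighbour of $s$. Consider a face of a neighbour of $s$ which ends at $j$ and encloses exactly $j_a,\ldots,j_b$. The $x_k$ enter the column of $\xi_j$ through the factor $x_a/x_{b+1}$, whilst $\xi_j$ divides $L_k$ exactly when $k\in[a,b]$. So the exchange matrix is skew-symmetric.

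\begin{lemma}
$\Psi_N$ is a cluster variable, possibly frozen, of this cluster algebra.
\end{lemma}

\begin{proof}
This is clear for $N=0$. Otherwise take $s=i_N$ and mutate at $x_{n+1},x_n,\ldots,x_2$ in turn. Call the new variables $x_k^*$ and set $x_{n+2}^*=1$. We claim that just before the mutation at $x_k$ its column is $L_{k-1}/(x_{k-1}x_{k+1}^*)$. For $k=n+1$ this is $(8)$. Granted the claim for $k$, the mutation inverts that column, and in the others it makes the replacements
$$x_k\mapsto L_{k-1}/x_k^*,\qquad x_k^{-1}\mapsto x_k^*/(x_{k-1}x_{k+1}^*).$$
Applied to the column of $x_{k-1}$, this gives the claim for $k-1$.

The exchange relations are therefore those in $(5)$. So $x'_k:=x_{k+1}^*$ equals $\phi_N(x_k/x_{n+1})$, the image of the corresponding variable of the word $(i_0,\ldots,i_{N-1})$. By the above replacements, the final column of $x'_k$, for $k\in[2,n]$, is $(8)$ with primes. In the column of a variable of another letter, a factor $x_a/x_{b+1}$ has $b\leq n$. The mutations at $x_{b+1},\ldots,x_{a+1}$ turn it into $x'_a/x'_{b+1}$, and nothing else in that column changes.

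Thus on freezing $x'_1$ and discarding $x_1$ we obtain the image under $\phi_N$ of the seed of the shorter word. The lemma follows by induction.
\end{proof}

\subsection{}\label{3.4}

We use two known results on cluster algebras of geometric type, with the frozen variables inverted.

(A) In the skew-symmetric case, every cluster variable is a Laurent polynomial with coefficients in $\mathbb N$ in every cluster \cite{LS}.

(B) Suppose that the exchange quiver is a disjoint union of quivers of type $A$. Then an element which is a Laurent polynomial with coefficients in $\mathbb N$ in every cluster is a sum of cluster monomials multiplied by Laurent monomials in the frozen variables.

Indeed, such an element lies in the cluster algebra by \cite{M}, since the quiver is acyclic. By the Ptolemy relations it is a linear combination of cluster monomials. By the proper Laurent monomial property \cite{CKLP}, the coefficient of a cluster monomial in this combination is also its coefficient in the Laurent expansion in a cluster containing it.

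Now freeze all variables of \ref{3.3} except $x_2,\ldots,x_{n+1}$. By $(8)$ we obtain the seed of type $A_n$ given by the diagonals through $\infty$ in the polygon of \ref{2.2}. By the separation formula \cite[Cor. 6.3]{FZ}, its cluster variables are, up to frozen monomials, the $p_{a,b}$ attached to all the diagonals.

\subsection{}\label{3.5}

We return to an arbitrary Cartan matrix and an arbitrary word.

\begin{prop}
For $N\geq1$, $\Psi_N$ is a sum of blocks of type $i_N$, repetitions being allowed. In particular it is a Laurent polynomial with coefficients in $\mathbb N$.
\end{prop}

\begin{proof}
Set $s=i_N$. We first unfold the Cartan matrix. Construct a tree whose vertices have types in $I$, starting from a root $\tau_0$ of type $t$, so that each vertex of type $q$ has exactly $-a_{rq}$ neighbours of each type $r\neq q$ and none of type $q$. This can be done recursively, because $a_{rq}\neq0$ implies $a_{qr}\neq0$. Let $\Gamma$ be the ball of radius $N+1$ about $\tau_0$, viewed as a simply-laced Dynkin diagram.

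Replace each $i_j$, $j\in[0,N]$, by the list of vertices of $\Gamma$ of type $i_j$, with $\tau_0$ first when $j=0$. This gives a word for $\Gamma$, with variables $X_{j,\tau}$. Let $\tilde\Psi_j$ be its function at the end of the $j^{th}$ list. The substitution for $\tau$ alters only the variables of $\tau$, and introduces only variables of $\tau$ and its neighbours. No two vertices in a list are adjacent. So $\tilde\Psi_j$ involves only vertices at distance $\leq j$ from $\tau_0$. For a vertex at distance $\leq N$, the specialization $X_{j,\tau}\mapsto X_j$ sends its monomials $R_k$ to those of its type. All expressions being subtraction-free, it sends $\tilde\Psi_N$ to $\Psi_N$.

By Lemma \ref{3.3} and (A), $\tilde\Psi_N$ has coefficients in $\mathbb N$ in every cluster. Freeze the variables of all vertices not of type $s$. What remains is a disjoint union of quivers of type $A_n$, one for each vertex $\tau$ of type $s$. By (B) and $(3)$, $\tilde\Psi_N$ is a sum of terms, each a product of
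\begin{itemize}
\item a Laurent monomial in the $x_1^\tau$ and in the variables of the other types,
\item some of the $x_k^\tau$ with $k\in[2,n+1]$,
\item some of the $V_H^\tau$.
\end{itemize}

Let $\mathbb F$ be the field generated by the images of the $X_{j,\tau}$, $j<N$, under the substitutions of the last list. It contains $\tilde\Psi_N$, the variables of the other types and, by Lemma \ref{3.1}, the $V_H^\tau$. The $x_1^\tau$ are algebraically independent over $\mathbb F$. Expand each term in the $x_1^\tau$ using $(6)$. The coefficients are subtraction-free, so nothing cancels in the sum. Hence each term is independent of the $x_1^\tau$. Since $A_k,B_k\neq0$, no $x_k^\tau$ with $k\in[1,n+1]$ can occur in it.

Again because nothing cancels, only vertices at distance $\leq N$ from $\tau_0$ occur. So each $V_H^\tau$ which occurs specializes to $V_H$, and Lemma \ref{2.2} completes the proof.
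\end{proof}

\subsection{}\label{3.6}

For $\theta\in\mathbb R^{N+1}$, give $X^z$ the degree $z(\theta)$. Let $\deg_\theta$ denote the top degree, extended to quotients. Set $\theta'_j=\deg_\theta\phi_N(X_j)$. For subtraction-free $P$ one has
$$\deg_\theta\phi_N(P)=\deg_{\theta'}P.\eqno{(9)}$$

\begin{lemma}
(i) $\Psi_N|_{X_N=0}=\Psi_{N-1}$.

(ii) The exponents of $\Psi_N-X_0^{-1}$ lie in $z_t^1+\sum_{j\geq1}\mathbb N\eta_j$.

(iii) The extremal exponents of $\Psi_N$ have coefficient $1$.
\end{lemma}

\begin{proof}
Since $T_k/R_{n+1}=F_{[k,n]}$, the substitution $\phi_N$ multiplies a monomial by a power series in the $y_k$ which is congruent to $1$ modulo $y_n$. This gives (i), and shows that all exponents lie in $-m_0+\sum_{j\geq0}\mathbb N\eta_j$. Moreover $\phi_N(X_0^{-1})-X_0^{-1}$ and the $\phi_N(X_j)$, $j\geq1$, are free of $X_0$. Hence so is $\Psi_N-X_0^{-1}$, and (ii) follows.

An extremal exponent is the leading exponent for some $\theta$ whose co-ordinates are linearly independent over $\mathbb Q$. By \ref{3.1}, these co-ordinates are integer combinations of $\deg_\theta x_1$ and the $\theta'_j$. So the $\theta'_j$ are linearly independent too. Each $\phi_N(X_j)$ has leading coefficient $1$. Thus the leading coefficient of $\Psi_N$ for $\theta$ is that of $\Psi_{N-1}$ for $\theta'$, and (iii) follows by induction.
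\end{proof}

\textbf{Remark.} By (ii), the condition $(P)$ imposed on trails in \cite[2.2]{J3} is automatic. For $F$-polynomials of modules, the analogue of (iii) is due to Fei \cite{Fe}.

\subsection{}\label{3.7}

We now prove Theorem \ref{1.4}. Set $i_{N+1}=s$. By Lemma \ref{3.2}(ii) and Proposition \ref{3.5}, $\Psi_N$ is a sum of blocks of type $s$. None of them involves $X_{N+1}$, so they are blocks for $(i_0,\ldots,i_N)$. By Lemma \ref{3.6}(ii), exactly one of them involves $X_0$, and its driving function is $-m_0$. This block is $X_0^{-1}$ if $s\neq t$, and $X_0^{-1}+X^{z_t^1}$ if $s=t$.

The extremal points of $\mathscr K_N$, of which $z_t^1$ is one, are extremal exponents of $\Psi_N$. By Lemma \ref{3.6}(iii) each lies in exactly one block. Hence the other blocks give the required union. An extremal point of $\mathscr K_N$ lying in $K_s(z)$ is extremal there, so it lies in $Z_s(z)$ by \cite[Thm. 1.4]{J2}.

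\section{The Crystal $B(\infty)$}\label{4}

\subsection{}\label{4.1}

Let $J$ be an infinite word in which every letter occurs infinitely often. Let $\mathscr K_t(J)$ be the increasing union of the sets of exponents of the $\Psi_N-X_0^{-1}$. For reduced $J$ it is the set of all trails. By Lemma \ref{3.1} and \ref{3.7}, the same is true if $J$ begins with a reduced word for $w_0$.

Let $B(\infty)$ be the crystal of the Langlands dual of $\mathfrak g$. We recall Kashiwara's embedding theorem \cite{Ka}, extended to the non-symmetrizable case in \cite[2.5]{J0}. There is a strict embedding $B(\infty)\to B(\infty)\otimes B_t$, written $b\mapsto b'\otimes b_t(-\varepsilon_t^\star(b))$. Its image consists of the $b'\otimes b_t(-h)$ with $\varepsilon_t^\star(b')=0$ and $h\in\mathbb N$. The tensor product rule gives
$$\varepsilon_t^\star(\tilde f_sb)=\varepsilon_t^\star(b)\quad(s\neq t),\qquad\varepsilon_t^\star(\tilde f_tb)=\max\{\varepsilon_t^\star(b),1-\varphi_t(b)\}.\eqno{(10)}$$

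Iterating the embedding along $J$ identifies $B(\infty)$ with a set $B_J(\infty)$ of finitely supported sequences $b=(b_1,b_2,\ldots)$ in $\mathbb N$. It is generated from $0$ by the operators $\tilde f_s$. Here $\tilde f_s$ adds $1$ to $m^k$, for the least $k$ at which $r^k(b)$ is maximal, and $\varphi_s=\max_kr^k-\sum_ja_{i_js}m_j$. Position $0$ is not counted in this section.

\subsection{}\label{4.2}

\begin{thm}
For every Kac--Moody algebra and every such $J$ the following hold.

(i) $\varepsilon_t^\star(b)=\max\{z(b):z\in\mathscr K_t(J)\}$, for all $b\in B_J(\infty)$.

(ii) A finitely supported sequence $b$ in $\mathbb N$ lies in $B_J(\infty)$ if and only if
$$z(b_{j+1},b_{j+2},\ldots)\leq0,\quad\forall j\geq1,\ \forall z\in\mathscr K_{i_j}(i_{j+1},i_{j+2},\ldots).$$
\end{thm}

\begin{proof}
We first check the invariance for which $S$-graphs were designed \cite[6.7]{J1}, namely that $\tilde f_s$ preserves the maximum of a set $K_s(z)$. It suffices to treat the maximum of the exponents of $V_{[k,l]}$, which is
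$$-m^k-\cdots-m^l+\max\{r^k,\ldots,r^{l+1}\}-r^{l+1}.$$
Let $\tilde f_s$ increase $m^h$. Then $r^i$ increases by $2,1,0$ according as $i<h$, $i=h$, $i>h$, and $r^h$ remains maximal. If $h\notin[k,l+1]$, the relevant $r^i$ all change equally. If $h\in[k,l]$, the maximum gains $1$ and $-m^h$ loses $1$. If $h=l+1$, the last two terms cancel before and after. This proves the invariance.

Apply Proposition \ref{3.5} to all large $N$ with $i_N=s$. As in \ref{3.7}, $\mathscr K_t(J)$ is a union of sets $K_s(z)$, together with $z_t^1$ if $s=t$. For $s=t$ one has $z_t^1+\varphi_t=\max_kr^k-r^1\geq0$, with equality exactly when $\tilde f_t$ increases $m^1$. Therefore $z_t^1(\tilde f_tb)=\max\{z_t^1(b),1-\varphi_t(b)\}$. So the supremum of $\mathscr K_t(J)$ satisfies $(10)$. It vanishes at $0$, and (i) follows.

By the description of the image in \ref{4.1}, $b\in B_J(\infty)$ if and only if $b'=(b_2,b_3,\ldots)$ lies in $B_{(i_2,i_3,\ldots)}(\infty)$ and $\varepsilon_{i_1}^\star(b')\leq0$. Thus (ii) follows from (i), by induction on the last position in the support of $b$.
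\end{proof}

\section{The Exceptional Types}\label{5}

\subsection{}\label{5.1}

Let $J$ be reduced and let $Z$ be a giant $S$-set, disjointness not being required. Let $Z_N$ be the set of its elements which are free of the $m_j$, $j>N$.

\begin{prop}
$Z_N$ and $\mathscr K_N$ have the same convex hull. Moreover an $S$-set of type $i_N$ contained in $Z$ which meets $Z_N$ is contained in $Z_N$.
\end{prop}

\begin{proof}
Set $\hat Z=Z\cup\{-m_0\}$ and $\hat Z_N=Z_N\cup\{-m_0\}$. For the word with position $0$ adjoined, $\hat Z$ is a union of $S$-sets of each type. An element of $-m_0+\sum\mathbb N\eta_j$ is free of the $m_j$, $j>N$, exactly when it uses no face ending after $N$.

Let $s=i_N$ and let $Z_s(z)\subset\hat Z$ meet $\hat Z_N$. Then $z$ uses no face ending after $N$. Its coefficient of $m_N$ is therefore $\geq0$, and so is $0$ because $z$ is a driving function. Hence $z$ defines a block for $(i_0,\ldots,i_N)$, and $Z_s(z)\subset\hat Z_N$.

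The extremal exponents of this block form $Z_s(z)$, and those of its value at $X_N=0$ form $Z_s(z)\cap\hat Z_{N-1}$. By Lemma \ref{3.1} and $(9)$, the supremum of $\hat Z_N$ at $\theta$ equals that of $\hat Z_{N-1}$ at $\theta'$. By induction it equals $\deg_\theta\Psi_N$, for every $\theta$. So $\hat Z_N$ and $\mathscr K_N\cup\{-m_0\}$ have the same convex hull. Now restrict to the forms free of $m_0$.
\end{proof}

\subsection{}\label{5.2}

We prove Theorem \ref{1.5}(ii). In type $F_4$, number the simple roots along the diagram with $\alpha_1,\alpha_2$ long. Take $t=2$, and let $J$ be $(3,1,2,4)$ repeated six times. In type $E_6$, let $2$ be the branch node, with arms $\{1\}$, $\{3,4\}$, $\{3',4'\}$, where $3,3'$ are adjacent to $2$. Use the same word with $3$ replaced by $3,3'$ and $4$ by $4,4'$. In both cases $J$ is a reduced word for $w_0$, since the Coxeter number is $12$. In types $E_7,E_8$, extend the word for $E_6$ to a reduced word for $w_0$.

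Let $N$ be the position of the fourth letter $2$. Write $m_s^k,\eta_s^k$ for the co-ordinate and the face attached to the $k^{th}$ letter $s$ of $J$. Write $\langle a_1,a_2,a_3,a_4\rangle$ for $-\sum a_i\varpi_i$. In type $E_6$, each of $a_3,a_4$ is to be shared equally between the two long arms.

Starting from $-s_2\varpi_2$, apply the reflections of $J$ up to the third letter $3$ (and $3'$). Grouped as $(3,1),(2,4),(3,1),(2,4),(3)$, they give
\begin{gather*}
\langle1,-1,2,0\rangle\to\langle-1,2,-2,2\rangle\to\langle1,-2,4,-2\rangle\\
\to\langle-1,3,-4,2\rangle\to\langle2,-3,4,-2\rangle\to\gamma:=\langle2,1,-4,2\rangle.
\end{gather*}
Each reflection amounts to applying to an extremal vector the largest power of $e_{i_j}$ which does not kill it. So the trails which begin in this way are those lying on a face $Q$, in the polyhedral sense, of the convex hull of $\mathscr K_N$.

The first period of $J$ takes $-\varpi_2$ to $-s_2\varpi_2$. Hence $-w_N\varpi_2=s_2s_1\gamma=\gamma+2\alpha_1+3\alpha_2$, and these trails end with a monomial $e_2^{3-v}e_1^{2-u}e_2^ve_1^u$. The extremal vector of weight $\gamma$ generates the $\mathfrak{sl}(3)$ module of lowest weight $-2\varpi_1-\varpi_2$. The matrix coefficient of $\exp(de_2)\exp(ce_1)\exp(be_2)\exp(ae_1)$ from $\gamma$ to $s_2s_1\gamma$ is therefore $(ab+ad+cd)^2(b+d)$. So $Q$ is the quadrilateral
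$$z_{u,v}=z_{0,0}+u\eta_1^3+v\eta_2^3,\qquad0\leq u\leq2,\quad0\leq v\leq u+1.\eqno{(11)}$$
By $(2)$, the part of $z_{u,v}$ in the letters $1,2$ is
$$(u-2)m_1^3+(u-v)m_1^4+(v-u-1)m_2^3+vm_2^4.\eqno{(12)}$$

Suppose that $Z$ is a giant $S$-set. The point $z_{0,1}$ is a vertex of $Q$, so it lies in $Z$ by Proposition \ref{5.1}. Thus $z_{0,1}=z+\sum c'_k\eta_1^k\in Z_1(z)\subset Z$ for some $z$. The exponents of $e_1$ are $(1,1,0,2)$ in the trail $z_{0,1}$ and $(0,1,1,2)$ in the trail $z_2^1$. So the part of $z_{0,1}-z_2^1$ in the faces $\eta_1^k$ is $\eta_1^1+\eta_1^2$. As $z\in Z$, this gives $c'_1\leq1$, and $c'_k=0$ for $k\geq3$. By $(12)$,
$$c_1=c'_1\ \leq\ c_2=c'_1+c'_2\ \leq\ c_3=2+c'_2.$$
Every interval of $\mathbf c$ containing $k\in\{1,2\}$ thus contains $k+1$, whence $c'_1\leq c'_2\leq c'_3=0$. So $z=z_{0,1}$ and $F_{\mathbf c}=(1+y_3)(1+y_4+y_3y_4)$. Since $y_3$ has coefficient $1$, we conclude that $z_{1,1}\in Z$. Note that $z_{1,1}$ is interior to $Q$, so already the $S$-graph of an extremal trail produces a non-extremal one.

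Now $z_{1,1}$ lies in an $S$-set of type $2$ contained in $Z$. By Proposition \ref{5.1}, the exponents of the corresponding block lie in the convex hull of $\mathscr K_N$. By $(12)$ one has $\delta_3(z_{1,1})=2$ for the letter $2$. By Lemma \ref{2.3}, the exponents on the line $z_{1,1}+\mathbb Z\eta_2^3$ span a segment of length at least $2$. The point $z_{1,1}$ is an end of this segment, being extremal in the block. So $Q$ contains $z_{1,3}$ or $z_{1,-1}$. This contradicts $(11)$.

\subsection{}\label{5.3}

We prove Theorem \ref{1.5}(i) in type $G_2$. If $i_1=t$, then $\{m_1\}$ is a giant $S$-set, and it equals $\mathscr K$ by Proposition \ref{5.1}. Otherwise $J=(s,t,s,t,s,t)$. Set $p=-a_{st}\in\{1,3\}$ and
$$z_1=m_2-pm_1,\quad z_2=pm_3-2m_2,\quad z_3=2m_4-pm_3,\quad z_4=pm_5-m_4,\quad z_5=m_6.$$
Here $z_1=z_t^1$, and the successive differences are $p\eta_1,2\eta_2,p\eta_3,\eta_4$. The sets $\{z_1,z_2\}$, $\{z_3,z_4\}$, $\{z_5\}$ are $S$-sets of type $s$, and $\{z_2,z_3\}$, $\{z_4,z_5\}$ are $S$-sets of type $t$. So the $z_i$ form a giant $S$-set. By Proposition \ref{5.1} they are the vertices of the convex hull of $\mathscr K$, which is the simplex
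$$z_1+\sum_{j=1}^4u_j\eta_j,\qquad1\geq u_1/p\geq u_2/2\geq u_3/p\geq u_4\geq0.$$

By Lemma \ref{2.3}, the integer points on the four segments $z_iz_{i+1}$ are trails. For $p=1$ there are no other integer points. For $p=3$ there remain $(2,1,0,0)$, $(3,1,1,0)$, $(2,1,1,0)$. They are obtained in turn from $(2,0,0,0)$, $(3,2,1,0)$, $(2,1,0,0)$ by Lemma \ref{2.3}, in the directions $\eta_2,\eta_2,\eta_3$. Indeed each of these three lines has $\delta=1$ and contains just two integer points of the simplex.

\section{The Classical Types}\label{6}

\subsection{}\label{6.1}

If $\varpi_t$ is minuscule, then all $\nu_j\in\{0,1\}$. So every integer point of the convex hull of $\mathscr K$ is an extremal trail, and Theorem \ref{1.5}(i) follows from Theorem \ref{1.4}.

Assume then that $\mathfrak g$ has type $B_\ell$, $C_\ell$ or $D_\ell$ and that $\varpi_t$ is not minuscule. Use the standard basis $\epsilon_1,\ldots,\epsilon_\ell$ for weights. Let $\Sigma$ have a basis indexed by $\{\pm\frac12\}^\ell$. Let $E_\alpha$ add $\alpha$ to the index of a basis vector, giving $0$ if the result is out of range. Then $\Sigma\otimes\Sigma$ is a $\mathfrak g$ module in which
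$$e_s=E_{\alpha_s}\otimes1+1\otimes E_{\alpha_s},$$
except that $e_\ell=E_{\epsilon_\ell}\otimes E_{\epsilon_\ell}$ in type $C_\ell$. In types $B,D$ it is the tensor square of the full spin module. In type $C$ it is the exterior algebra of $\mathbb Q^{2\ell}$, the two factors recording which $\epsilon_i$ are present and which $-\epsilon_i$ are absent. In each case $V(-\varpi_t)$ is a direct summand, so $\mu(\nu)$ may be computed in $\Sigma\otimes\Sigma$.

\subsection{}\label{6.2}

\begin{prop}
Every integer point $\nu$ of the convex hull of $\mathscr K$ is a trail. It is extremal if and only if $\mu(\nu)=1$.
\end{prop}

\begin{proof}
The weights $\gamma_j$ of $\nu$ lie in $\{0,\pm1\}^\ell$. Consider sequences $\zeta=(\zeta_1,\ldots,\zeta_{N+1})$ in $\mathbb Q^\ell$, with $\zeta_j$ supported on the zero entries of $\gamma_j$, which satisfy
$$\zeta_{j+1}-\zeta_j\in\mathbb Q\alpha_{i_j},\qquad\zeta_{j+1}=\zeta_j\text{ if }\nu_j=0.\eqno{(13)}$$
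Outside the support of $\alpha_{i_j}$, and everywhere if $\nu_j=0$, this equates an entry of $\zeta_j$ with the same entry of $\zeta_{j+1}$. Suppose $\nu_j>0$ and look at the support of $\alpha_{i_j}$. If $\nu_j=2$ or $\alpha_{i_j}=2\epsilon_\ell$, then $\gamma_j,\gamma_{j+1}$ have no zero entry there. If $\nu_j=1$ and $\alpha_{i_j}=\epsilon_\ell$, they have one in all, and this step imposes no condition on it. In the remaining case they have two in all, and $(13)$ equates the two unknowns up to a sign.

Thus every condition equates two unknowns up to a sign. Call the connected components of this system \textit{strands}. A strand carries either no non-zero solution, or a line of solutions spanned by one with entries $\pm1$ throughout the strand. Call a strand of the second kind a \textit{loop} if it involves neither $\zeta_1$ nor $\zeta_{N+1}$.

Expand $\mu(\nu)$ in the basis of $\Sigma\otimes\Sigma$. A basis vector of weight $\gamma_j$ has indices $\frac12(\gamma_j+\zeta_j)$ and $\frac12(\gamma_j-\zeta_j)$, where $\zeta_j$ is $\pm1$ at the zero entries of $\gamma_j$ and $0$ elsewhere. The matrix entry of $e_{i_j}^{(\nu_j)}$ between two such vectors is $1$ if $(13)$ holds, and $0$ otherwise. So $\mu(\nu)$ is a sum over the solutions of $(13)$ with all unknowns $\pm1$, and each summand depends only on $\zeta_1$ and $\zeta_{N+1}$. In particular each loop contributes a factor $2$.

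Let $\zeta$ be a solution with entries $\pm1$ supported on one loop. The weights $\gamma_j+\zeta_j$ lie in $\{0,\pm1\}^\ell$ and define a sequence $\nu'\in\mathbb N^N$, which differs from $\nu$ only where a $1$ has become $0$ or $2$. The system of $\nu'$ is that of $\nu$ with the loop deleted. Hence $\mu(\nu)=2\mu(\nu')$.

Now write $\nu$ as a convex combination of trails with positive coefficients. Let $\nu''$ be one of them, with weights $\gamma''_j$. It agrees with $\nu$ wherever an entry of $\gamma_j$ is $\pm1$, and wherever $\nu_j=0$. So $(\gamma''_j-\gamma_j)_j$ solves $(13)$, has entries in $\{0,\pm1\}$ and vanishes at both ends. It is therefore a sum of solutions of the above kind on $h$ distinct loops, and $\mu(\nu)=2^h\mu(\nu'')$.

By Proposition \ref{3.5}, $\mu(\nu'')$ is a positive integer. So $\nu$ is a trail. If it is not extremal we can take $\nu''\neq\nu$, and then $\mu(\nu)\geq2$. The converse is Lemma \ref{3.6}(iii).
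\end{proof}

\subsection{}\label{6.3}

\begin{lemma}
The function $\mu$ is constant on each of the $S$-sets $Z_s(z)$ of Theorem \ref{1.4}.
\end{lemma}

\begin{proof}
All weights of $\Sigma\otimes\Sigma$ satisfy $|\alpha_s^\vee(\gamma)|\leq2$. Hence $\nu_j\leq2$ and $c_k\leq2$. So two trails on a line in the direction $\eta^k$ differ by at most $2\eta^k$. If they differ by $2\eta^k$, their exponents at $j_k,j_{k+1}$ are $(2,0)$ and $(0,2)$. Each $e_s^2$ is applied at a weight with $\alpha_s^\vee=-2$. The second trail then has coefficients $-2,0$ at $m^k,m^{k+1}$, and so $\delta_k=2$.

By Lemma \ref{2.3}, on a line with $\delta:=\delta_k>0$ the part of $\Psi_N$ is therefore a scalar times a monomial times $(1+y_k)^\delta$. Consequently
$$\mu(z')=\mu(z'+\delta\eta^k),\quad\text{if both are trails and }\delta=\delta_k(z')>0.\eqno{(14)}$$

Call the intervals of $\mathbf c$ of level $h=1$ \textit{outer} and those of level $h=2$ \textit{inner}. A point of $Z_s(z)$ is obtained by placing each pointer where $r^\pi(\theta)$ is largest, for a generic $\theta$. This choice is \textit{coherent}: if the pointer of an outer interval $H$ lies in $\hat H'$, for an inner interval $H'\subset H$, then it is also the pointer of $H'$. Consider the following moves of pointers between $k$ and $k+1$, where $k\in H$.

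(a) If $k\in H'$ and the pointer of $H$ is not in $\hat H'$, move the pointer of $H'$.

(b) If $k\in H'$ and the pointers of $H,H'$ coincide, move both.

(c) If $c_k=1$, move the pointer of $H$, provided that an inner interval ending at $k-1$ has pointer $k$, and one starting at $k+1$ has pointer $k+1$.

These moves preserve coherence. By $(4)$, $\delta_k$ equals $1,2,1$ respectively, which is the number of pointers moved. So they preserve $\mu$, by $(14)$.

From any coherent choice, move each outer pointer to its right end by (b) and (c). Before each move (c), use (a) to bring the pointer of an inner interval starting at $k+1$ to its left end. Then move the remaining inner pointers to their right ends by (a). We arrive at $z$, which proves the lemma.
\end{proof}

\subsection{}\label{6.4}

We can now finish the proof of Theorem \ref{1.5}(i). The assertion on integer points is Proposition \ref{6.2}. By that proposition and Lemma \ref{6.3}, an $S$-set of Theorem \ref{1.4} which contains one extremal trail consists of extremal trails. By Theorem \ref{1.4} these $S$-sets partition the extremal trails, apart from $z_t^1$ when $s=t$. Together with Lemma \ref{3.6}(ii), this shows that the extremal trails form a giant $S$-set.

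\section{An Integer Point which is not a Trail}\label{7}

\begin{prop}
There is a Kac--Moody algebra, with a reduced word $J$, for which the midpoint of two trails is an integer point but not a trail.
\end{prop}

\begin{proof}
Take $I=\{1,2,3,t,x\}$, with $\{1,2,3\}$ of type $C_3$ and $\alpha_3$ long. Take $a_{1t}=a_{3t}=-1$, $a_{2t}=0$, and $a_{xi}a_{ix}\geq4$ for all $i\neq x$. Let $J$ consist of the thirteen letters
$$1,2,3,2,3,2,1,2,3,2,3,2,1,$$
each followed by $x$, then the letter $t$, and then a reduced word for the longest element $w'$ of type $C_3$. Since $W$ is the free product of $\langle s_x\rangle$ and the group generated by the other simple reflections, $J$ is reduced. Let $N$ be its length. Then $w_N\varpi_t=w's_t\varpi_t$, and $e_tv_0$ generates the $C_3$ module of lowest weight $-\varpi_1-\varpi_3$.

Consider exponents supported on the above thirteen letters. The matrix coefficient from the lowest to the highest vector of this module is the product of those for $\mathbb Q^6$ and $\Lambda^3\mathbb Q^6$, and both have non-negative coefficients. Number the basis of $\mathbb Q^6$ so that $e_1$ acts by $1\to2$, $5\to6$, $e_2$ by $2\to3$, $4\to5$, and $e_3$ by $3\to4$. A trail is then a sum of two exponent sequences, one moving $1$ to $6$ and the other moving $\{1,2,3\}$ to $\{4,5,6\}$ without collision. Both
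$$(1,1,1,2,1,0,2,2,1,0,1,1,1)\quad\text{and}\quad(1,1,1,0,1,2,2,0,1,2,1,1,1)$$
are trails. The first summand uses the places $1,2,9,12,13$ in the one case and $1,2,5,12,13$ in the other.

Their midpoint uses $e_3$ four times, separated by $1,2,1$ uses of $e_2$. The second summand needs three uses of $e_3$, with at least two uses of $e_2$ between consecutive ones, in order to empty $4$ and refill $3$. No three of the four satisfy this.
\end{proof}

\begin{thebibliography}{CKLP}

\bibitem[BFZ]{BFZ} A. Berenstein, S. Fomin and A. Zelevinsky, Cluster algebras III: Upper bounds and double Bruhat cells, Duke Math. J. 126 (2005).

\bibitem[BK]{BK} A. Berenstein and D. Kazhdan, Geometric and unipotent crystals II, Contemp. Math. 433 (2007).

\bibitem[BZ]{BZ} A. Berenstein and A. Zelevinsky, Tensor product multiplicities, canonical bases and totally positive varieties, Invent. Math. 143 (2001).

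\bibitem[CKLP]{CKLP} G. Cerulli Irelli, B. Keller, D. Labardini-Fragoso and P.-G. Plamondon, Linear independence of cluster monomials for skew-symmetric cluster algebras, Compos. Math. 149 (2013).

\bibitem[CP]{CP} V. Chari and A. Pressley, Quantum affine algebras, Comm. Math. Phys. 142 (1991).

\bibitem[Fe]{Fe} J. Fei, Combinatorics of $F$-polynomials, Int. Math. Res. Not. (2023).

\bibitem[FZ]{FZ} S. Fomin and A. Zelevinsky, Cluster algebras IV: Coefficients, Compos. Math. 143 (2007).

\bibitem[FM]{FM} E. Frenkel and E. Mukhin, Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras, Comm. Math. Phys. 216 (2001).

\bibitem[GP]{GP} O. Gleizer and A. Postnikov, Littlewood--Richardson coefficients via Yang--Baxter equation, Int. Math. Res. Not. (2000).

\bibitem[HL]{HL} D. Hernandez and B. Leclerc, A cluster algebra approach to $q$-characters of Kirillov--Reshetikhin modules, J. Eur. Math. Soc. 18 (2016).

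\bibitem[J0]{J0} A. Joseph, Consequences of the Littelmann path theory for the structure of the Kashiwara $B(\infty)$ crystal, in Highlights in Lie algebraic methods, Progr. Math. 295 (2012).

\bibitem[J1]{J1} A. Joseph, A preparation theorem for the Kashiwara $B(\infty)$ crystal, arXiv:1510.06211.

\bibitem[J2]{J2} A. Joseph, Convexity properties of the canonical $S$-graphs, arXiv preprint, January 2017.

\bibitem[J3]{J3} A. Joseph, Trails, $S$-graphs and identities in Demazure modules, arXiv:1702.00243.

\bibitem[KKN]{KKN} Y. Kanakubo, G. Koshevoy and T. Nakashima, An algorithm for Berenstein--Kazhdan decoration functions and trails for classical Lie algebras, arXiv:2207.08065.

\bibitem[Ka]{Ka} M. Kashiwara, The crystal base and Littelmann's refined Demazure character formula, Duke Math. J. 71 (1993).

\bibitem[LS]{LS} K. Lee and R. Schiffler, Positivity for cluster algebras, Ann. of Math. 182 (2015).

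\bibitem[M]{M} G. Muller, $\mathcal A=\mathcal U$ for locally acyclic cluster algebras, SIGMA 10 (2014).

\bibitem[NZ]{NZ} T. Nakashima and A. Zelevinsky, Polyhedral realizations of crystal bases for quantized Kac--Moody algebras, Adv. Math. 131 (1997).

\end{thebibliography}

\end{document}
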